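\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}

\usepackage{amsthm}
\usepackage{physics}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\bO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}

\begin{document}

\title{Combinatorial optimisation via quantum walks of polylogarithmic depth}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give quantum circuits for continuous-time quantum walks in which two combinatorial objects are adjacent when they differ by a swap of two of their $n$ labels. The objects may be permutations, lattice paths, matchings or tours, and they need not be indexed. For every walk time, the circuit has $\tO(n^2)$ gates and depth polylogarithmic in $n$ and the inverse error. For walk times of order $1/n$, the inverse spectral gap, the gate count falls to $\tO(n)$, which is optimal up to logarithmic factors. On permutations, the best previous method for arbitrary times needs $\tO(n^{5/2})$ gates and polynomial depth. The construction makes many coined quantum walks commute exactly, so that they can all be run at once.
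\end{abstract}

\maketitle

\section{Introduction}

Many hard optimisation problems, including routing, scheduling and assignment, ask for the best arrangement of $n$ items. The Quantum Approximate Optimisation Algorithm \cite{Farhi} attacks such problems by alternating quality-dependent phase shifts with a mixing operation. In its quantum walk-assisted generalisation, QWOA \cite{MW19}, the mixer is a continuous-time quantum walk (CTQW) $e^{-it\hat A}$, where $\hat A$ is the adjacency matrix of a graph on the feasible solutions.

Marsh and Wang \cite{MW20} gave a circuit for this walk whose size does not depend on $t$. It requires an efficient indexing of the solutions, which for permutations they implement with $\bO(n^2\log n)$ gates, and a graph that is circulant in the indices. For the complete graph, B\"artschi and Eidenbenz \cite{BE} replaced indexing by state preparation. However, adjacency in a circulant graph need not reflect similarity between solutions, and the complete graph amplifies a solution at most quadratically in the number of layers \cite{Xie}. Later work has therefore turned to graphs of local moves \cite{BNW,MatW,CVRP}. For permutations the standard choice is the transposition graph, which joins two arrangements when they differ by one swap.

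Swaps do not commute, and the known circuits for this walk are expensive. Bennett, Noakes and Wang \cite{BNW} use a linear combination of unitaries, and Matwiejew \emph{et al.} \cite{CVRP} use a product formula with $\bO(n^2\log n)$ gates per step. The graph can also be diagonalised by the Fourier transform over the symmetric group $S_n$ \cite{GW,Beals}, whose cost was recently reduced from $\tO(n^3)$ \cite{BGO} to $\tO(n^{5/2})$ gates by Rajakumar, Rathore and Zhou \cite{RRZ}. All of these circuits have polynomial depth. The parallel quantum walks of Zhang, Wang and Ying \cite{ZWY} improve the dependence of depth on precision but not on time, and general Hamiltonians cannot be fast-forwarded in parallel in the oracle model \cite{Chia}. Polylogarithmic depth is available for swaps on \emph{binary} strings, through the qubit Schur transform of Prakash \emph{et al.} \cite{Prakash}, but that construction is specific to $SU(2)$.

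In this paper, we perform the walk in polylogarithmic depth for every $t$, and with polynomially fewer gates than before (\cref{tab:compare}). We divide the walk time among many coined walks and let each coin conjugate the coins that follow it, which makes the walks commute. The underlying rule $gh=(ghg^{-1})g$ is the Hurwitz move \cite{Hurwitz}, familiar from the exchange of non-abelian fluxes \cite{Kitaev}. To our knowledge it has not been used to parallelise Hamiltonian simulation.

In \cref{sec:qwoa} we fix the setting and state the results. In \cref{sec:walks} we construct the parallel walk for an arbitrary finite group and then specialise to $S_n$. \Cref{sec:apps} lists applicable domains, and \cref{sec:circuits} gives the reversible circuits that the construction needs. We prove lower bounds in \cref{sec:lower} and then conclude.

\begin{table}[b]
\caption{Cost of the CTQW on the transposition graph for $|t|\le T$. The choice $T=\pi$ covers all times. The first and third rows are the costs obtained by applying the cited methods to this graph. The second row is for a single step, with no guarantee of accuracy.}
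\label{tab:compare}
\begin{ruledtabular}
\begin{tabular}{lll}
Method & Gates & Depth\\
\hline
Sum of unitaries \cite{BNW,LC} & $\tO(n+n^3T)$ & $\tO(1+n^2T)$\\
Product formula \cite{CVRP} & $\tO(n^2)$ & $\tO(n)$\\
Fourier transform \cite{RRZ} & $\tO(n^{5/2})$ & $\mathrm{poly}(n)$\\
This work & $\tO(n+n^2T)$ & $\tO(1)$\\
This work, $\tO(n)$ qubits & $\tO(n+n^2T)$ & $\tO(1+nT)$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Quantum walk-assisted optimisation with swaps\label{sec:qwoa}}

Let $\Omega$ be a set of bitstrings encoding the feasible solutions, and let $\ket{s}$ be their equal superposition. QWOA prepares
\begin{equation}
e^{-it_p\hat A}e^{i\gamma_p\hat Q}\cdots e^{-it_1\hat A}e^{i\gamma_1\hat Q}\ket{s},
\end{equation}
where the diagonal operator $\hat Q$ holds the solution qualities. Our concern is the cost of $e^{-it\hat A}$.

We count one- and two-qubit gates, allowed on any pair of qubits. A circuit implements $\hat U$ with error $\epsilon$ if it maps $\ket{\psi}\ket{0}$ to within distance $\epsilon$ of $(\hat U\ket{\psi})\ket{0}$ for every unit vector $\ket\psi$ supported on $\Omega$. Such errors add under composition. Throughout, $n\ge2$, $0<\epsilon<1/2$, and $\tO$ hides factors polynomial in $\log(n/\epsilon)$. Boolean circuits have bounded fan-in and fan-out. We write $[n]=\{1,\dots,n\}$ and compose permutations from right to left.

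We call $\Omega$ a \emph{symmetric domain} if $S_n$ acts on it, and $\sigma x$ can be computed from $x$ and the list $\sigma(1),\dots,\sigma(n)$ by a Boolean circuit of size $\bO(n\log^4n)$ and depth $\bO(\log^4n)$. In our examples this takes only a few sorts. Write $\hat\sigma\ket{x}=\ket{\sigma x}$. The \emph{swap graph} on $\Omega$, which may have loops and multiple edges, has degree $D=\binom n2$ and adjacency matrix
\begin{equation}
\hat A=\sum_{k=1}^n\hat X_k,\qquad \hat X_k=\sum_{a<k}\widehat{(a\,k)} .
\end{equation}

The $\hat X_k$ are the Jucys--Murphy elements. We use three standard facts about them \cite{Jucys,OV}.
\begin{enumerate}
\item They commute, and the eigenvalues of $\hat X_k$ are integers of modulus less than $k$.
\item The symmetric polynomials in $\hat X_1,\dots,\hat X_n$ are exactly the operators $\sum_\sigma w(\sigma)\hat\sigma$ with $w$ constant on conjugacy classes.
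\item If $|\sigma|$ is the least number of swaps with product $\sigma$, then $\prod_k(1+z\hat X_k)=\sum_\sigma z^{|\sigma|}\hat\sigma$.
\end{enumerate}
By the first fact, $e^{-it\hat A}$ has period $2\pi$. The case $T=\pi$ of our main result therefore covers every real $t$.

\begin{theorem}\label{thm:main}
Let $\Omega$ be a symmetric domain and $0<T\le\pi$. For $|t|\le T$, the walk $e^{-it\hat A}$ can be implemented with error $\epsilon$ using
\begin{equation}
\bO\big((n+n^2T)\log^4n\,\log(n/\epsilon)\big)
\end{equation}
gates in depth $\bO(\log^4n\,\log(n/\epsilon))$. It can also be implemented on $\tO(n)$ qubits using $\tO(n+n^2T)$ gates in depth $\tO(1+nT)$. In both circuits, only single-qubit gates depend on $t$.
\end{theorem}

A circulant graph is a Cayley graph of a cyclic group. Its natural counterpart for $S_n$ is a graph whose moves are weighted by a function constant on conjugacy classes. By the second fact, the next result covers all such graphs whose eigenvalues are efficiently computable integers, up to a common scale.

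\begin{theorem}\label{thm:general}
Let $\Omega$ be a symmetric domain, and let $f:\{1-n,\dots,n-1\}^n\to\mathbb Z$ be computed by a Boolean circuit of size $F$ and depth $\Delta$. For every real $t$, the unitary $\exp[-itf(\hat X_1,\dots,\hat X_n)]$ can be implemented with error $\epsilon$ using either
\begin{enumerate}
\item[(a)] $\tO(n^2)+\bO(F)$ gates in depth $\tO(n)+\bO(\Delta)$, or
\item[(b)] $\tO(n^3)+\bO(F)$ gates in depth $\tO(1)+\bO(\Delta)$.
\end{enumerate}
\end{theorem}

\section{Parallel quantum walks over combinatorial domains\label{sec:walks}}

A CTQW can be simulated by a coined walk, in which a coin register holds a superposition of moves \cite{Szegedy,LC}. On the swap graph this takes about $D|t|$ steps. Each step performs a single swap, but it must touch all $n$ positions because the swap is chosen in superposition. We would like to use $m$ coins, give each a time $t/m$, and perform their moves in a single batch. With ordinary coins this fails, since steps belonging to different coins do not commute and so cannot be interleaved. We now modify the steps so that they do.

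\subsection{Commuting coins}

Let $G$ be any finite group acting on $\Omega$. Call a list $C_1,\dots,C_m$ of nonempty subsets of $G$ \emph{admissible} if each $C_j$ is closed under inversion and
\begin{equation}
hC_jh^{-1}=C_j\quad\text{for all } h\in C_i,\ i<j .
\end{equation}
The main example is $m$ copies of the set of all transpositions. Coin $j$ has a basis state $\ket g$ for each $g\in C_j$. Define
\begin{equation}
\ket{u_j}=\frac1{\sqrt{|C_j|}}\sum_{g\in C_j}\ket g,\qquad
\hat H_j=\frac1{|C_j|}\sum_{g\in C_j}\hat g,
\end{equation}
and let $\ket u=\ket{u_1}\cdots\ket{u_m}$.

The elements $h$ that preserve $C_{j+1},\dots,C_m$ under conjugation form a subgroup containing $C_1,\dots,C_j$. It has a representation on the later coins and the solution register,
\begin{multline}
\hat\Gamma_j(h)\ket{g_{j+1},\dots,g_m}\ket x\\
=\ket{hg_{j+1}h^{-1},\dots,hg_mh^{-1}}\ket{hx}.
\end{multline}
Let $\hat P_j$ project coin $j$ onto $\ket{u_j}$. The shift and reflection of coin $j$ are
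\begin{equation}
\hat W_j=\sum_{g\in C_j}\ket{g^{-1}}\!\bra{g}_j\otimes\hat\Gamma_j(g),\qquad
\hat R_j=2\hat P_j-1 .
\end{equation}
Both are Hermitian and unitary, and both act trivially on coins $1,\dots,j-1$. One step of the $j$th walk is $\hat V_j=\hat R_j\hat W_j$, and we put $\hat K_j=(\hat V_j+\hat V_j^\dag)/2$.

\begin{lemma}\label{lem:commute}
For $i\ne j$, each of $\hat W_i,\hat R_i$ commutes with each of $\hat W_j,\hat R_j$. Moreover, for every $\ket\psi$,
\begin{equation}\label{eq:intertwine}
\hat K_j\ket u\ket\psi=\ket u\hat H_j\ket\psi .
\end{equation}
\end{lemma}

\begin{proof}
Let $i<j$. The operators $\hat W_j$ and $\hat R_j$ act trivially on coin $i$, so they commute with $\hat R_i$ and with $\ket{h^{-1}}\!\bra{h}_i$. It remains to show that they commute with $\hat\Gamma_i(h)$ for $h\in C_i$.

The operator $\hat\Gamma_i(h)$ is a tensor product over registers. Its factor on coin $j$ permutes $C_j$ and hence fixes $\ket{u_j}$, so it commutes with $\hat R_j$. Also,
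\begin{multline}
\hat\Gamma_i(h)\hat W_j\hat\Gamma_i(h)^\dag\\
=\sum_{g\in C_j}\ket{hg^{-1}h^{-1}}\!\bra{hgh^{-1}}_j\otimes\hat\Gamma_j(hgh^{-1}),
\end{multline}
and this equals $\hat W_j$ because $hgh^{-1}$ runs over $C_j$.

For \cref{eq:intertwine}, expand $\hat K_j=\hat P_j\hat W_j+\hat W_j\hat P_j-\hat W_j$. The last two terms cancel on $\ket u\ket\psi$. In the first term, $\hat\Gamma_j(g)$ leaves the later coins in their uniform states and applies $\hat g$ to $\ket\psi$. Projecting coin $j$ onto $\ket{u_j}$ then averages over $g\in C_j$.
\end{proof}

Thus the $\hat K_j$ commute, the $\hat H_j$ commute, and for all real $\tau_1,\dots,\tau_m$,
\begin{equation}\label{eq:summary}
\prod_je^{-i\tau_j\hat K_j}\ket u\ket\psi=\ket u\,e^{-i\sum_j\tau_j\hat H_j}\ket\psi .
\end{equation}
The conjugations have no effect on coins in the uniform state. They matter in the middle of the computation, when the coins are entangled with the solution.

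\subsection{Shifting with $\hat J$}

Give coin $j$ a control qubit $c_j$, and write $\Lambda_j(\hat U)$ for $\hat U$ controlled on $c_j=1$. The \emph{joint shift} is
\begin{equation}
\hat J=\prod_{j=1}^m\Lambda_j(\hat W_j).
\end{equation}
Its factors are commuting involutions, so $\hat J^2=1$.

To find its action on a basis state, put $p_0=1$ and $p_j=g_1^{c_1}\cdots g_j^{c_j}$, and apply the factors in the order $m,m-1,\dots,1$. When factor $j$ acts, coin $j$ still holds its input $g_j$, which is inverted if $c_j=1$. The remaining factors then conjugate it by $p_{j-1}$. Hence
\begin{equation}\label{eq:J}
\begin{gathered}
\hat J\ket c\ket{g_1,\dots,g_m}\ket x=\ket c\ket{g_1',\dots,g_m'}\ket{p_mx},\\
g_j'=p_{j-1}\,g_j^{\,1-2c_j}\,p_{j-1}^{-1}.
\end{gathered}
\end{equation}
This is a classical prefix computation followed by a single relabelling of $x$. For swaps it is inexpensive, as we prove in \cref{sec:shift}.

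\begin{lemma}\label{lem:shift}
Let $\Omega$ be a symmetric domain, let every $C_j$ consist of transpositions, and let $m=n^{\bO(1)}$. Then $\hat J$ can be implemented exactly with $\bO((n+m)\log^4n)$ gates in depth $\bO(\log^4n)$.
\end{lemma}

\subsection{Preparation of the coin states}

We store a transposition $(a\,b)$ as the pair $a<b$. Two kinds of coin set will be needed: all transpositions of $[k]$, and the star $\{(a\,k):a<k\}$. Hadamard gates on $\lceil\log_2k\rceil$ qubits for each variable entry give a superposition in which a known fraction, at least $1/16$, of the strings is valid. Exact amplitude amplification \cite{BHMT} then prepares $\ket{u_j}$ with a constant number of comparisons. The preparation therefore takes $\bO(\log n)$ gates. So does $\Lambda_j(\hat R_j)$, which undoes the preparation, applies a controlled reflection about $\ket0$, and prepares again.

\subsection{Quantum walk with $\exp(-it\hat A)$}

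We use generalised quantum signal processing \cite{MotW} in the following form. Let $q$ be a complex polynomial of degree at most $r$ with $|q(z)|\le1$ for $|z|=1$. Then there are single-qubit unitaries $\hat B_0,\dots,\hat B_r$ on a control qubit such that, for every unitary $\hat V$,
\begin{equation}\label{eq:qsp}
\bra0\hat B_r\Lambda(\hat V)\hat B_{r-1}\cdots\Lambda(\hat V)\hat B_0\ket0=q(\hat V).
\end{equation}

\begin{proposition}\label{prop:parallel}
Let $C_1,\dots,C_m$ be admissible, let $|\tau_j|\le\tau$ for all $j$, and put
\begin{equation}
d=\lceil6\tau+2\log_2(2m/\epsilon)\rceil .
\end{equation}
Then $\exp(-i\sum_j\tau_j\hat H_j)$ can be implemented with error $\epsilon$ using $3d$ applications of $\hat J$, one preparation of $\ket u$ and its inverse, and $\bO(d)$ layers of single-qubit gates and controlled reflections. Only the single-qubit gates depend on the $\tau_j$.
\end{proposition}

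\begin{proof}
Let $\eta=2^{-d}$ and
\begin{equation}
\phi_j(z)=\sum_{l=0}^d\frac1{l!}\Big(-i\tau_j\frac{z+z^{-1}}2\Big)^l .
\end{equation}
For $|z|=1$ the number $(z+z^{-1})/2$ lies in $[-1,1]$. By Taylor's theorem, $\phi_j(z)$ then differs from $e^{-i\tau_j(z+z^{-1})/2}$ by at most
\begin{equation}
\frac{\tau^{d+1}}{(d+1)!}\le\Big(\frac{e\tau}{d+1}\Big)^{d+1}\le\eta .
\end{equation}
So $q_j(z)=z^d\phi_j(z)/(1+\eta)$ is a polynomial of degree at most $2d$, bounded by $1$ on the unit circle. Take the corresponding gates $\hat B_{j,l}$ on qubit $c_j$ from \cref{eq:qsp}, and set
\begin{equation}
\hat M_j=\hat V_j^{-d}\hat B_{j,2d}\Lambda_j(\hat V_j)\cdots\Lambda_j(\hat V_j)\hat B_{j,0}.
\end{equation}
Then $\bra0\hat M_j\ket0=\phi_j(\hat V_j)/(1+\eta)$ is within $2\eta$ of $e^{-i\tau_j\hat K_j}$ in operator norm. For a unit vector $\ket v$, the unit vectors $\hat M_j\ket0\ket v$ and $\ket0e^{-i\tau_j\hat K_j}\ket v$ therefore have an inner product with real part at least $1-2\eta$. Their distance is at most $2\sqrt\eta$.

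Now prepare $\ket u$, apply $\hat M_m\cdots\hat M_1$, and undo the preparation. By \cref{eq:summary}, this implements the required unitary with error at most $2m\sqrt\eta\le\epsilon$.

By \cref{lem:commute}, every factor of $\hat M_i$ commutes with every factor of $\hat M_j$ for $i\ne j$. We can thus run the $m$ sequences in lockstep without changing their product. Each of the $2d$ controlled rounds becomes
\begin{equation}
\prod_j\Lambda_j(\hat V_j)=\Big(\prod_j\Lambda_j(\hat R_j)\Big)\hat J,
\end{equation}
where the reflections act on disjoint registers. Each of the $d$ final rounds is the inverse of this operator, with the controls replaced by spare qubits set to $\ket1$.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
Let every $C_j$ be the set of all transpositions, and let $\tau_j=Dt/m$. Then $\sum_j\tau_j\hat H_j=t\hat A$. By \cref{prop:parallel} and \cref{lem:shift}, the circuit has $\bO(d(n+m)\log^4n)$ gates and depth $\bO(d\log^4n)$. It uses $\bO((n+m)\log^4n)$ qubits, since the rounds share their workspace.

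The choice $m=n+\lceil DT\rceil$ allows $\tau=1$ and $d=\bO(\log(n/\epsilon))$, which gives the first circuit. The choice $m=n$ allows $\tau=nT/2$, which gives the second.
\end{proof}

In the first circuit, changing $t$ only requires new gates $\hat B_l$ for one polynomial of degree $\bO(\log(n/\epsilon))$, which all the coins share.

\subsection{Other connectivities}

In \cref{prop:parallel}, each $\tau_j$ can be switched on or off by a qubit of its own. To do so, replace each $\hat B_{j,l}$ by a two-qubit gate that selects between the gate for $\tau_j$ and the gate for $0$. The error bound holds for each basis state of the switches, and hence for their superpositions. This lets us estimate the eigenvalues of all the $\hat X_k$ at once. Evolution under the $\hat X_k$ \cite{Zheng} and phase estimation of class sums \cite{BGR} have both been used before. The saving here comes from running the evolutions simultaneously.

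\begin{proof}[Proof of \cref{thm:general}]
(a) Take one coin for each $k=2,\dots,n$, in this order, with $C_k=\{(a\,k):a<k\}$. For $i<k$, an element of $C_i$ permutes $[k-1]$ and fixes $k$. The list is therefore admissible, and $\hat H_k=\hat X_k/(k-1)$.

Let $L$ be the power of two with $n^2<L\le2n^2$. Prepare registers $y_2,\dots,y_n$ in uniform superposition over $\mathbb Z_L$, and apply $\prod_ke^{2\pi iy_k\hat X_k/L}$ one bit position at a time. Each position calls for switched evolutions $e^{-i\theta\hat X_k}$, where periodicity lets us take $|\theta|\le\pi$. This is one use of \cref{prop:parallel} with $m=n-1$ and $\tau=\pi n$, costing $\tO(n^2)$ gates in depth $\tO(n)$.

Suppose first that these evolutions are exact. On a joint eigenvector of the $\hat X_k$, inverse Fourier transforms modulo $L$ leave each $y_k$ equal to the eigenvalue of $\hat X_k$ modulo $L$, which determines that eigenvalue. Compute $f$ reversibly, apply $e^{-itf}$ by one phase gate on each of its bits, and undo the preceding steps. This implements the required unitary. There are $2\log_2L$ uses of \cref{prop:parallel} in all, so it suffices to give each an error of $\epsilon/(2\log_2L)$.

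(b) Estimate instead the operators $\hat Y_k=\hat X_1+\dots+\hat X_k$, and recover the eigenvalues of the $\hat X_k$ by subtraction. The eigenvalues of $\hat Y_k$ are integers in $[-D,D]$, so the same $L$ suffices. For each $k=2,\dots,n$ in increasing order, take $2n^2$ coins whose set is all transpositions of $[k]$. This list is admissible, and each such coin has $\hat H_j=\hat Y_k/\binom k2$. Sharing $e^{-i\theta\hat Y_k}$ equally among these coins gives $|\tau_j|\le\pi/4$. The switching bit is copied to them, and later uncopied, by a tree of CNOT gates. Now $m=\bO(n^3)$ and $d=\tO(1)$, which gives the stated bounds.
\end{proof}

The sorted list of joint eigenvalues identifies the irreducible representation of $S_n$ \cite{OV}. The same circuits therefore perform the projective measurement of this label, known as weak Fourier or weak Schur sampling, either with $\tO(n^2)$ gates or in polylogarithmic depth.

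\section{Applications\label{sec:apps}}

The group $S_n$ acts on words $x_1\dots x_n$ over at most $n$ letters by $(\sigma x)_{\sigma(i)}=x_i$. This action is computed by sorting the records $(\sigma(i),x_i)$. By \cref{sec:lookup}, every set of such words that is closed under rearrangement is a symmetric domain.

\subsection{Permutations}

When all the letters are distinct, $\hat A$ is the adjacency matrix of the transposition graph. This is the mixer used for quadratic assignment in \cite{BNW} and for vehicle routing in \cite{CVRP}, and it applies equally to the Travelling Salesman Problem.

The two largest eigenvalues of $\hat A$ are $D$ and $D-n$ \cite{DS}. A walk of duration $\pi/n$ thus already reverses the sign of the second eigenspace relative to $\ket s$. For all times of this order, \cref{thm:main} gives $\tO(n)$ gates, $\tO(n)$ qubits and polylogarithmic depth together. Each earlier method in \cref{tab:compare} uses a number of gates that is at least quadratic at these times.

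Marsh and Wang \cite{MW20} suggested lowering the connectivity from one QWOA layer to the next. A natural family for this purpose is
\begin{equation}
\hat A_z=\sum_\sigma z^{|\sigma|}\hat\sigma=\prod_k(1+z\hat X_k).
\end{equation}
At $z=1$ this is the complete graph with loops, while $(\hat A_z-1)/z\to\hat A$ as $z\to0$. Let $z=\alpha/\beta$, where $\alpha$ and $\beta$ are integers of $\bO(\log n)$ bits. Then $\beta^n\hat A_z=\prod_k(\beta+\alpha\hat X_k)$, and a tree of fast multiplications \cite{Arith} evaluates this product with $F=\tO(n)$ and $\Delta=\tO(1)$. Hence \cref{thm:general} performs the walk on $\hat A_z$ for any time with $\tO(n^2)$ gates.

\subsection{Combinations and lattice paths}

Let $\Omega$ consist of the words with exactly $n_a$ copies of each letter $a$. These encode partitions of $[n]$ into labelled parts of prescribed sizes, as in multiway graph partitioning. They also encode monotone lattice paths from the origin to $(n_1,n_2,\dots)$. Swaps of equal letters contribute the constant $\sum_a\binom{n_a}2$ to $\hat A$, and hence only a global phase to the walk. What remains is the constrained permutation graph of \cite{MatW}, which is simulated there by sparse Hamiltonian methods.

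Our bounds do not depend on the number of letters, and the improvement is for large alphabets. For a fixed alphabet, the Schur transform already gives $\tO(n)$ gates at all times \cite{BCH,GSS}. For two letters, that is for $k$-combinations, it also gives polylogarithmic depth \cite{Prakash}.

\subsection{Matchings, tours and graphs}

A perfect matching, a tour or a rooted tree can be stored as a map $x:[n]\to[n]$ giving each point's partner, successor or parent. The action $x\mapsto\sigma\circ x\circ\sigma^{-1}$ takes one parallel lookup and one sort, so these are symmetric domains. For perfect matchings, $\hat A=n/2+2\hat A'$, where $\hat A'$ joins two matchings that differ by re-pairing two edges.

The labelled copies of a fixed graph with $n$ vertices and $\bO(n)$ edges, stored as sorted edge lists, also form a symmetric domain. Counting these copies is as hard as graph isomorphism \cite{Mathon}, so the method of \cite{MW20} is not known to apply. Our circuit performs the walk from any given state on this domain, although it does not prepare $\ket s$.

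\section{Quantum circuits for shifting and indexing\label{sec:circuits}}

A Boolean circuit for a function $\Phi$ gives a quantum circuit for $\ket y\ket z\mapsto\ket y\ket{z\oplus\Phi(y)}$ with the same size and depth, up to constant factors \cite{Bennett}. It is therefore enough to describe Boolean circuits. The tools are standard: memory access by sorting \cite{Distributed}, and pointer doubling \cite{Wyllie}. Parallel evaluation of a sequence of swaps has also been studied for random shuffling \cite{Shun}.

\subsection{Sorting and lookup\label{sec:lookup}}

Batcher's network \cite{Batcher} sorts $N$ records using $\bO(\log^2N)$ layers of comparators. For records of $\bO(\log N)$ bits, it has size $\bO(N\log^3N)$ and depth $\bO(\log^3N)$.

A \emph{parallel lookup} answers up to $N$ queries, not necessarily distinct, to a table of $N$ such records. Sort the entries and queries together by address, placing each entry before its queries. For $r=0,\dots,\lceil\log_2N\rceil$, let each unanswered query copy the value held $2^r$ places earlier, provided that record has the same address and holds a value. After round $r$, every query fewer than $2^{r+1}$ places from its entry is answered. A second sort restores the original order. A parallel lookup thus has the same asymptotic size and depth as a sort.

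\subsection{The joint shift\label{sec:shift}}

\begin{proof}[Proof of \cref{lem:shift}]
Write $g_j=(a_j\,b_j)$ and $h_j=g_j^{c_j}$. By \cref{eq:J}, $g_j'$ is the transposition of $p_{j-1}(a_j)$ and $p_{j-1}(b_j)$. Define the \emph{events} to be the pairs $(a_j,j)$ and $(b_j,j)$ for $j\in[m]$, together with $(i,m+1)$ for $i\in[n]$. Give the event $(i,j)$ the value
\begin{equation}
v(i,j)=p_{j-1}(i).
\end{equation}
There are $N=2m+n$ events, and their values specify $g_1',\dots,g_m'$ and $p_m$.

If there is no event $(i,l)$ with $l<j$, then $h_1,\dots,h_{j-1}$ all fix $i$, so $v(i,j)=i$. We call such an event a root and make it its own parent. Otherwise let $l<j$ be the largest index for which $(i,l)$ is an event. Then $h_{l+1},\dots,h_{j-1}$ fix $i$, so
\begin{equation}
v(i,j)=p_l(i)=p_{l-1}(h_l(i))=v(h_l(i),l).
\end{equation}
The pair $(h_l(i),l)$ is an event because $h_l$ preserves $\{a_l,b_l\}$, and we make it the parent of $(i,j)$. Passing to the parent of a non-root preserves the value and lowers the second coordinate. Every event therefore reaches a root within $m$ steps, and its value is the first coordinate of that root. This proves that \cref{alg:shift} is correct.

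\begin{algorithm}[H]
\caption{$\text{JOINT\_SHIFT}(c,g,x)$}
\label{alg:shift}
\begin{algorithmic}
\State find $\mathrm{parent}(e)$ for every event $e$
\For{$r=1$ to $\lceil\log_2(m+1)\rceil$}
\State $\mathrm{parent}(e)\gets\mathrm{parent}(\mathrm{parent}(e))$ for all $e$ at once
\EndFor
\State $v(e)\gets$ first coordinate of $\mathrm{parent}(e)$, for all $e$
\State $g_j'\gets$ the pair $v(a_j,j),v(b_j,j)$ in increasing order
\State $p_m(i)\gets v(i,m+1)$ for all $i$
\State \Return $(g',p_mx)$
\end{algorithmic}
\end{algorithm}

To find the parents, store the events at the fixed addresses $2j-1$, $2j$ and $2m+i$. Attach to each event $(i,l)$ with $l\le m$ the address of $(h_l(i),l)$. This is its own address if $c_l=0$, and that of the other event of step $l$ if $c_l=1$. Sort the events lexicographically. Each event then reads its parent's address from the preceding record if that record has the same first coordinate, and is a root otherwise. A second sort restores the order.

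The rest of the algorithm consists of $\bO(\log N)$ parallel lookups, $m$ comparisons and one relabelling of $x$. The total size is $\bO(N\log^4N)$ and the depth is $\bO(\log^4N)$, where $\log N=\bO(\log n)$.

Finally, write $y=(g,x)$ and let $\Phi_c(y)$ be the output. Since $\hat J^2=1$, we have $\Phi_c(\Phi_c(y))=y$. Compute $\Phi_c$ into a blank register, exchange the two registers, and compute it again:
\begin{equation}\label{eq:inplace}
\ket y\ket0\mapsto\ket y\ket{\Phi_c(y)}\mapsto\ket{\Phi_c(y)}\ket y\mapsto\ket{\Phi_c(y)}\ket0 .
\end{equation}
This is the erasure pattern used for indexing in \cite{MW20}, and it implements $\hat J$ with clean workspace.
\end{proof}

\subsection{Indexing permutations}

Marsh and Wang remark that the linear-time indexing algorithm of Myrvold and Ruskey \cite{MR} seems to become quadratic as a quantum circuit. The tools above reduce it to $\tO(n)$ gates and polylogarithmic depth, which also lowers the cost of their circulant walks. This by-product only combines classical techniques, and a related low-depth conversion appears in \cite{LCG}.

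Each permutation has a unique factorisation $\sigma=(r_n\,n)\cdots(r_2\,2)$ with $r_k\in[k]$, where $(k\,k)=1$. Its index is the mixed-radix number with digits $r_k-1$. Conversion between the digits and binary takes size $\tO(n)$ and depth $\tO(1)$, using a balanced tree of fast multiplications or divisions \cite{Arith}. \Cref{alg:shift} computes $\sigma$ from the digits, as the product $p_m$.

Conversely, the factor $(r_k\,k)$ inserts $k$ just before $r_k$ in its cycle, or leaves $k$ fixed. Hence $r_k$ is the first term of $\sigma(k),\sigma^2(k),\dots$ that is at most $k$. By doubling, tabulate $\sigma^{2^l}(i)$ and
\begin{equation}
\mu_l(i)=\min\{\sigma(i),\dots,\sigma^{2^l}(i)\}
\end{equation}
for $0\le l\le\lceil\log_2n\rceil$. Start from $i=k$ and, for $l$ in decreasing order, replace $i$ by $\sigma^{2^l}(i)$ whenever $\mu_l(i)>k$. At the end $r_k=\sigma(i)$. Doing this for all $k$ at once takes $\bO(\log n)$ parallel lookups. With both directions available, the input is erased as in \cref{eq:inplace}.

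\section{Lower bounds\label{sec:lower}}

We now show that the near-linear gate count is optimal up to logarithmic factors, and that the depth cannot be made constant.

\begin{proposition}
Let $\Omega$ be the permutations of $[n]$, stored in $n$ registers of $w=\lceil\log_2n\rceil$ qubits, and let $\epsilon<1/120$. A circuit implementing $e^{-it\hat A}$ with error $\epsilon$ has at least $n/2$ gates if $t=\pi/n$, and has depth $\Omega(\log n)$ if $t=1/(2\sqrt{n-1})$.
\end{proposition}

\begin{proof}
Let $t=\pi/n$ and $\omega=e^{2\pi i/n}$, and define $\hat Z_k\ket x=\omega^{x_k}\ket x$. Of the $D$ swaps, $D-n+1$ leave $x_k$ in place. The others replace $\omega^{x_k}$ by terms that sum to $\sum_{a\ne k}\omega^{x_a}=-\omega^{x_k}$. Hence $\hat Z_k\ket s$ has eigenvalue $D-n$, while $\ket s$ has eigenvalue $D$, and
\begin{equation}
\big\|(e^{-it\hat A}\hat Z_k-\hat Z_ke^{-it\hat A})\ket s\big\|=2 .
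\end{equation}
A circuit that does not touch register $k$ commutes with $\hat Z_k$, which would bound this norm by $2\epsilon$. So all $n$ registers are touched, and there are at least $n/2$ gates.

Now let $t=1/(2\sqrt{n-1})$. Start the exact walk at the identity arrangement $\ket{\mathrm{id}}$ and measure $x$. The operator $\hat A-\hat X_n$ commutes with $\hat X_n$ and does not change $x_n$, so the distribution of $x_n$ is the same as in $e^{-it\hat X_n}\ket{\mathrm{id}}$. The vector $t\hat X_n\ket{\mathrm{id}}$ has norm $1/2$ and is supported on $x_n\ne n$. Also $\|\hat X_n^2\ket{\mathrm{id}}\|^2=(n-1)^2+(n-1)(n-2)$, so the remainder after the linear term of the exponential has norm at most $\sqrt2/8$. Therefore
\begin{equation}
\Pr[x_n\ne n]\ge(1/2-\sqrt2/8)^2>1/10 .
\end{equation}
The distribution of $x$ is invariant under conjugation. Thus $\Pr[x_a=b]$ is the same for all $a\ne b$, and it lies between $1/(10(n-1))$ and $1/(n-1)$.

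In a circuit of depth $\delta$, let $B\subseteq[n]$ index the output registers whose backward light cones meet that of register $n$. Then $n\in B$ and $|B|\le w4^\delta$. Suppose that $|B|\le(n-1)/2$, and let $E$ be the event that $x_n=x_a$ for some $a\notin B$. Under the exact walk, $E$ has probability zero.

Suppose instead that $x_n$ and $(x_a)_{a\notin B}$ are drawn independently from their exact marginals. Then $x_n\notin B$ with probability at least $1/20$, and any given letter outside $B$ occurs in a register outside $B$ with probability at least $1/2$. So $E$ has probability at least $1/40$.

The circuit's input is a product state, so its outputs $x_n$ and $(x_a)_{a\notin B}$ are independent. Their joint distribution is within $2\epsilon$ in total variation of the product of the exact marginals, and within $\epsilon$ of the exact joint distribution. This gives $3\epsilon\ge1/40$, a contradiction. Hence $w4^\delta>(n-1)/2$, and $\delta=\Omega(\log n)$.
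\end{proof}

\section{Conclusion}

We have shown that the CTQW generated by swaps can be performed in polylogarithmic depth, for any walk time, on any domain whose objects can be relabelled efficiently. As with the circulant walks of \cite{MW20}, the layout of the circuit does not depend on the variational parameters. The graph now joins similar solutions, and no indexing function is needed. On permutations, the gate count for arbitrary times falls from $\tO(n^{5/2})$ to $\tO(n^2)$, and for times of order $1/n$ it falls from $\tO(n^2)$ to a nearly optimal $\tO(n)$.

These are asymptotic bounds on the mixer, for unrestricted qubit connectivity. They make no claim about the quality of the solutions that QWOA finds, and the phase shift may now be the more expensive half of a layer. The method also relies on the moves being preserved by conjugation. It does not directly cover segment reversals in tours, or domains such as independent sets that are not closed under relabelling.

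Two questions remain open. The first is whether the transposition walk at constant $t$ can be performed with substantially fewer than $n^2$ gates. The second is whether commuting coins can reduce the cost of the full Fourier transform over $S_n$, which our circuits avoid.

\end{document}
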